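# A Trace Proof of Kostant's Irreducibility Theorem for Levi Factors

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** The center $\mathfrak t$ of a Levi factor $\mathfrak m$ decomposes a complex semisimple Lie algebra $\mathfrak g$ into weight spaces $\mathfrak g_\nu$. A theorem of Kostant says that $\mathfrak g_\nu$ is an irreducible $\mathfrak m$-module for every weight $\nu\ne0$. We prove this by computing the trace of one commutator. The argument uses neither highest weights, nor root strings, nor the one-dimensionality of ordinary root spaces. The same computation gives the equality $[\mathfrak g_\mu,\mathfrak g_\nu]=\mathfrak g_{\mu+\nu}$ for $\mathfrak t$-roots $\mu,\nu,\mu+\nu$, and it applies to real semisimple Lie algebras as well.

## 0. Introduction

**0.1.** Fix a complex semisimple Lie algebra $\mathfrak g$ and a parabolic subalgebra $\mathfrak q\neq\mathfrak g$, with Levi factor $\mathfrak m$ and nilradical $\mathfrak n$. Write $\mathfrak t$ for the center of $\mathfrak m$, and for $\nu\in\mathfrak t^*$ put
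$$\mathfrak g_\nu=\{z\in\mathfrak g\mid [t,z]=\nu(t)z\ \text{ for all } t\in\mathfrak t\}.$$
The *$\mathfrak t$-roots* are the $\nu\neq0$ with $\mathfrak g_\nu\ne0$. They form a finite set $R$, and the orthocomplement of $\mathfrak m$ for the Killing form is
$$\mathfrak r=\bigoplus_{\nu\in R}\mathfrak g_\nu.\tag{0.1}$$
The theory of $\mathfrak t$-roots in [Kos], with its applications to Borel–de Siebenthal theory, is built on the following result.

**Theorem 0.1** (Kostant). *The irreducible $\operatorname{ad}\mathfrak m$-submodules of $\mathfrak r$ are exactly the spaces $\mathfrak g_\nu$, $\nu\in R$. No two of them are isomorphic. Thus $\mathfrak r$ is multiplicity-free, and (0.1) is its only decomposition into irreducible submodules.*

Kostant's proof is in [Kos], Theorem 1.9, and earlier accounts are [Wol], Theorem 8.13.3, and [Jos], Theorem 2.1. It compares two highest weights of $\mathfrak g_\nu$, using the fact that dominant weights have nonnegative inner product. Azad, Barry and Seitz [ABS] treat algebraic groups by an analysis of the roots. Dimitrov and Fioresi give two further proofs. One rests on a result of Stembridge about weights ([DF1], §5), and the other joins roots by chains of simple roots ([DF2]).

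All these proofs split $\mathfrak g_\nu$ into ordinary root spaces and use that these are one-dimensional. That fact is itself Theorem 0.1 for a Borel subalgebra. Each proof then needs either highest weight theory or the properties of root strings.

The proof below needs none of this. Starting from the standard description of a Levi factor (§1.1), it uses only the Killing form, the Jacobi identity, and the fact that a commutator has trace zero. A proper submodule $V$ of $\mathfrak g_\nu$ commutes with some nonzero $y\in\mathfrak g_{-\nu}$. A suitable commutator $[x,y]$ then has positive trace on $V+[\mathfrak g_\nu,V]+\cdots$ unless $V=0$. The complete argument is §1.2.

Taking the trace of a commutator along a string of weight spaces is a classical device (see [Jac], Chapter IV, or [Kna], §II.4). Kostant uses it to study strings of $\mathfrak t$-weights, on subspaces stable under both $\mathfrak g_\nu$ and $\mathfrak g_{-\nu}$ ([Kos], Theorem 2.2). The induction in Lemma 1.2 is the usual one for lowest weight modules. What appears to be new is that the device proves irreducibility when it is applied to the string generated by a submodule, with a single element of $\mathfrak g_{-\nu}$.

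In Section 2 the same trace identity yields Kostant's results on brackets of $\mathfrak t$-root spaces. For completeness we also prove there the other theorem announced in the introduction of [Kos].

**Theorem 0.2** (Kostant). *If $\mathfrak g$ is simple, the upper and lower central series of $\mathfrak n$ consist of the same ideals, in opposite orders.*

Section 3 illustrates the method on real Lie algebras.

## 1. Irreducibility of the $\mathfrak t$-root spaces

**1.1.** We first recall what a Levi factor is (see [Kna], §V.7). There are a Cartan subalgebra $\mathfrak h$, a system $\Pi$ of simple roots and a subset $S\subset\Pi$ such that $\mathfrak m$ is the sum of $\mathfrak h$ and the root spaces for the roots in $\mathbb ZS$. The remaining positive root spaces make up $\mathfrak n$. The center $\mathfrak t$ is the common kernel of $S$ in $\mathfrak h$, so it is spanned by fundamental coweights. From this description we retain three standard facts.

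(a) $\mathfrak t$ is spanned by elements $t$ for which $\operatorname{ad}t$ is diagonalizable with real eigenvalues.

(b) $\mathfrak m$ is the centralizer of $\mathfrak t$, that is, $\mathfrak g_0=\mathfrak m$.

(c) $\mathfrak m=\mathfrak t\oplus\mathfrak s$, where $\mathfrak s=[\mathfrak m,\mathfrak m]$ is semisimple.

Let $(x,y)$ denote the Killing form. It is nonsingular, and by invariance $(\mathfrak g_\mu,\mathfrak g_\nu)=0$ unless $\mu+\nu=0$. Hence
$$\text{the Killing form pairs }\mathfrak g_\nu\text{ nonsingularly with }\mathfrak g_{-\nu},\text{ and }\mathfrak m\text{ with itself.}\tag{1.1}$$
In particular $R=-R$, and (0.1) holds.

The elements described in (a) constitute a real form $\mathfrak t_{\mathbb R}$ of $\mathfrak t$, on which $(t,t)=\operatorname{tr}(\operatorname{ad}t)^2$ is positive definite. For $\mu\in\mathfrak t^*$ we may therefore define $t_\mu\in\mathfrak t$ by $(t_\mu,t)=\mu(t)$ for all $t\in\mathfrak t$. Put $(\mu,\nu)=(t_\mu,t_\nu)=\nu(t_\mu)$. A $\mathfrak t$-root $\nu$ is real on $\mathfrak t_{\mathbb R}$, so $t_\nu\in\mathfrak t_{\mathbb R}$. Thus
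$$(\mu,\nu)\in\mathbb R\quad\text{and}\quad(\nu,\nu)>0\qquad\text{for }\mu,\nu\in R.\tag{1.2}$$

**1.2.** From now on a submodule means a subspace of $\mathfrak g$ stable under $\operatorname{ad}\mathfrak m$.

**Lemma 1.1.** *Let $\lambda\in\mathfrak t^*$ and let $W\subset\mathfrak g_\lambda$ be a submodule. If $\nu\in R$, $x\in\mathfrak g_\nu$ and $y\in\mathfrak g_{-\nu}$, then*
$$\operatorname{tr}\,(\operatorname{ad}[x,y]\,|\,W)=(x,y)\,(\lambda,\nu)\,\dim W.\tag{1.3}$$

**Proof.** The linear forms $z\mapsto\operatorname{tr}(\operatorname{ad}z\,|\,W)$ and $z\mapsto(t_\lambda,z)\dim W$ on $\mathfrak m$ agree on $\mathfrak t$. Both vanish on $[\mathfrak m,\mathfrak m]$, the second because $t_\lambda$ is central in $\mathfrak m$. By (c) they are equal. Now take $z=[x,y]\in\mathfrak m$ and use $(t_\lambda,[x,y])=([t_\lambda,x],y)=(\lambda,\nu)(x,y)$. QED

**Lemma 1.2.** *Let $\mu,\nu\in R$, and let $V\subset\mathfrak g_\mu$ be a submodule such that $[y,V]=0$ for some nonzero $y\in\mathfrak g_{-\nu}$. Put $V_0=V$ and $V_{k+1}=[\mathfrak g_\nu,V_k]$ for $k\ge0$. Then*
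$$\sum_{k\ge0}(\mu+k\nu,\nu)\,\dim V_k=0.\tag{1.4}$$

**Proof.** Each $V_k$ is a submodule of $\mathfrak g_{\mu+k\nu}$, so the sum $Y=\sum_kV_k$ is finite and direct. Put $V_{-1}=0$. Then $[y,V_k]\subset V_{k-1}$ for all $k\ge 0$. Indeed this is the hypothesis when $k=0$, and inductively
$$[y,V_{k+1}]\subset[[y,\mathfrak g_\nu],V_k]+[\mathfrak g_\nu,[y,V_k]]\subset[\mathfrak m,V_k]+[\mathfrak g_\nu,V_{k-1}]\subset V_k.\tag{1.5}$$
By (1.1) choose $x\in\mathfrak g_\nu$ with $(x,y)=1$. Both $\operatorname{ad}x$ and $\operatorname{ad}y$ preserve $Y$, so $\operatorname{ad}[x,y]$ has trace zero on $Y$. By Lemma 1.1 this trace is the left side of (1.4). QED

**Proof of Theorem 0.1.** Let $\nu\in R$ and let $V\subsetneq\mathfrak g_\nu$ be a submodule. By (1.1) some nonzero $y\in\mathfrak g_{-\nu}$ is orthogonal to $V$. Then $[y,V]\subset\mathfrak m$ and
$$([y,V],\mathfrak m)=(y,[V,\mathfrak m])=0,\tag{1.6}$$
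so $[y,V]=0$ by (1.1). Lemma 1.2 with $\mu=\nu$ now gives
$$(\nu,\nu)\sum_{k\ge0}(k+1)\dim V_k=0.$$
Hence $V=0$, and $\mathfrak g_\nu$ is irreducible.

Any irreducible submodule of $\mathfrak r$ contains an eigenvector for $\mathfrak t$. It therefore meets some $\mathfrak g_\nu$ nontrivially, and so equals it. Different $\mathfrak g_\nu$ are not isomorphic, since $\mathfrak t$ acts on them by different characters. QED

**Remark 1.3.** If ordinary root theory is granted, even Lemma 1.2 can be skipped. A submodule $0\ne V\subsetneq\mathfrak g_\nu$ is spanned by root vectors and omits some $e_\varphi\in\mathfrak g_\nu$. By (1.6), $e_{-\varphi}$ kills $V$, so the coroot of $\varphi$ has only nonpositive eigenvalues on $V$. But its trace on $V$ is positive by (1.3).

**1.3.** Theorem 1.9 of [Kos] adds that certain ideals of $\mathfrak m$ already act irreducibly. This follows from Theorem 0.1.

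**Proposition 1.4.** *Let $\nu\in R$ and put $\mathfrak m(\nu)=[\mathfrak g_\nu,\mathfrak g_{-\nu}]$. Then $\mathfrak g_\nu$ is irreducible under each of $\mathfrak s$, $\mathfrak m(\nu)$ and $\mathfrak m(\nu)\cap\mathfrak s$, and the action of $\mathfrak m(\nu)$ is faithful.*

**Proof.** The claim for $\mathfrak s$ holds because $\mathfrak t$ acts by scalars. Let $\mathfrak a$ be the kernel of the action of $\mathfrak m$ on $\mathfrak g_\nu$. The identity $(z,[x,y])=([z,x],y)$ and (1.1) show that $\mathfrak a$ is the orthocomplement in $\mathfrak m$ of the ideal $\mathfrak m(\nu)$.

The ideal $\mathfrak i=\mathfrak a\cap\mathfrak m(\nu)$ satisfies $([\mathfrak i,\mathfrak i],\mathfrak m)=(\mathfrak i,[\mathfrak i,\mathfrak m])=0$. So it is abelian, and it lies in $\mathfrak t$ by (c). Thus $\mathfrak i$ is both contained in and orthogonal to $\mathfrak a\cap\mathfrak t=\operatorname{Ker}\nu$. This gives $\mathfrak i\subset\operatorname{Ker}\nu\cap\mathbb Ct_\nu=0$.

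Hence $\mathfrak m=\mathfrak a\oplus\mathfrak m(\nu)$, so $\mathfrak m(\nu)$ acts faithfully and has the same image as $\mathfrak m$ in $\operatorname{End}\mathfrak g_\nu$. Its derived algebra, which lies in $\mathfrak m(\nu)\cap\mathfrak s$, then has the same image as $\mathfrak s$. QED

## 2. Brackets of $\mathfrak t$-root spaces and the central series of $\mathfrak n$

**2.1.** Lemma 1.2 also gives Theorem 2.3 of [Kos] directly.

**Theorem 2.1.** *Let $\mu,\nu\in R$.*

(1) *If $(\mu,\nu)<0$, then $\mu+\nu\in R\cup\{0\}$. If $(\mu,\nu)>0$, then $\mu-\nu\in R\cup\{0\}$.*

(2) *If $\mu+\nu\in R$, then $[\mathfrak g_\mu,\mathfrak g_\nu]=\mathfrak g_{\mu+\nu}$.*

(3) *If $(\mu,\nu)=0$, then $\mu+\nu\in R$ if and only if $\mu-\nu\in R$.*

**Proof.** Suppose that $[\mathfrak g_\mu,\mathfrak g_\nu]=0$. Apply Lemma 1.2 with $V=\mathfrak g_\mu$ and with $-\nu$ in place of $\nu$. It gives
$$(\mu,\nu)\sum_k\dim V_k=(\nu,\nu)\sum_k k\dim V_k,$$
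where $V_0\neq0$ and $V_1=[\mathfrak g_{-\nu},\mathfrak g_\mu]$. Therefore
$$[\mathfrak g_\mu,\mathfrak g_\nu]=0\ \text{ implies }\ (\mu,\nu)\ge0,\ \text{ with equality only if }\ [\mathfrak g_\mu,\mathfrak g_{-\nu}]=0.\tag{2.1}$$
Applied to $\nu$ and to $-\nu$, this proves (1).

For (2) put $\lambda=-\mu-\nu\in R$. Since $(\mu,\nu)+(\lambda,\nu)=-(\nu,\nu)<0$, (2.1) shows that at least one of $[\mathfrak g_\mu,\mathfrak g_\nu]$ and $[\mathfrak g_\nu,\mathfrak g_\lambda]$ is nonzero. But
$$([\mathfrak g_\mu,\mathfrak g_\nu],\mathfrak g_\lambda)=(\mathfrak g_\mu,[\mathfrak g_\nu,\mathfrak g_\lambda]),$$
so by (1.1) both are nonzero. By Theorem 0.1 the nonzero submodule $[\mathfrak g_\mu,\mathfrak g_\nu]$ is all of $\mathfrak g_{\mu+\nu}$.

In (3) we have $\mu\pm\nu\ne0$ by (1.2). If $\mu+\nu\notin R$, then $[\mathfrak g_\mu,\mathfrak g_{-\nu}]=0$ by (2.1), so $\mu-\nu\notin R$ by (2). For the converse replace $\nu$ by $-\nu$. QED

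**2.2.** Now let $\mathfrak g$ be simple, as in §2.4 of [Kos]. Theorem 0.2 needs this hypothesis: for a Borel subalgebra of $\mathfrak{sl}_2\oplus\mathfrak{sl}_3$, the center of $\mathfrak n$ is not a term of the lower central series. The argument that follows is standard in the theory of graded Lie algebras (cf. [Yam], §3).

Give degree $0$ to the roots in $S$ and degree $1$ to those in $\Pi\setminus S$. This defines a grading $\mathfrak g=\bigoplus_{k=-d}^{d}\mathfrak g(k)$ with $\mathfrak g(d)\ne0$ and $\mathfrak g(0)=\mathfrak m$. Put $F_i=\sum_{k\ge i}\mathfrak g(k)$, so that $\mathfrak n=F_1$.

The lower central series is given by $\mathfrak n^1=\mathfrak n$ and $\mathfrak n^{i+1}=[\mathfrak n,\mathfrak n^i]$. The upper central series is given by $\mathfrak n_0=0$ and $\mathfrak n_{i+1}=\{z\in\mathfrak n\mid[\mathfrak n,z]\subset\mathfrak n_i\}$. The precise form of Theorem 0.2 is
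$$\mathfrak n^i=F_i=\mathfrak n_{d+1-i}\qquad(1\le i\le d+1).\tag{2.2}$$

**Proof of Theorem 0.2.** The subspace $\mathfrak m+\sum_{j\ge0}(\operatorname{ad}\mathfrak g(1))^j\mathfrak g(1)$ contains the simple root vectors and is stable under bracketing with them. So it contains all positive root vectors, and hence $\mathfrak n$. Comparing degrees gives $\mathfrak g(k+1)=[\mathfrak g(1),\mathfrak g(k)]$ for $k\ge1$, and therefore $\mathfrak n^i=F_i$. The same reasoning applies in negative degrees, so $\mathfrak g(-1)$, $\mathfrak m$ and $\mathfrak g(1)$ generate $\mathfrak g$.

For $k<d$ consider the submodule $Z=\{z\in\mathfrak g(k)\mid[\mathfrak g(1),z]=0\}$. The space $\sum_{j\ge0}(\operatorname{ad}\mathfrak g(-1))^jZ$ is stable under $\mathfrak m$ and $\mathfrak g(-1)$. It is also stable under every $y\in\mathfrak g(1)$, by the induction (1.5) with $\mathfrak g(-1)$ in place of $\mathfrak g_\nu$. It is therefore an ideal of $\mathfrak g$. It lies in degrees at most $k<d$, so it is zero by simplicity. Thus $Z=0$.

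Now suppose that $0\le i<d$ and $\mathfrak n_i=F_{d+1-i}$, as is the case for $i=0$. Then $F_{d-i}\subset\mathfrak n_{i+1}$. If $z\in\mathfrak n$ has a nonzero component of degree $k<d-i$, then by the last paragraph some element of $[\mathfrak g(1),z]$ has a nonzero component of degree $k+1<d+1-i$. So $z\notin\mathfrak n_{i+1}$. Hence $\mathfrak n_{i+1}=F_{d-i}$, and (2.2) follows by induction. QED

## 3. Example: real Lie algebras

**3.1.** Since §1.2 never splits $\mathfrak g_\nu$ into root lines, it also works where no such splitting exists. Let $\mathfrak g=\mathfrak k+\mathfrak p$ be a real semisimple Lie algebra with Cartan involution $\theta$. Let $\mathfrak m$ be the centralizer of an abelian subspace of $\mathfrak p$, and put $\mathfrak t=\mathfrak p\cap\operatorname{cent}\mathfrak m$. Define $R$ and the real subspaces $\mathfrak g_\nu$ as in §0.1.

**Proposition 3.1.** *For each $\nu\in R$, the real $\mathfrak m$-module $\mathfrak g_\nu$ is irreducible.*

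**Proof.** For the inner product $-(x,\theta y)$, the operator $\operatorname{ad}z$ is symmetric if $z\in\mathfrak p$ and skew-symmetric if $z\in\mathfrak k$. This gives (a). Fact (b) holds because $\mathfrak t$ is central in $\mathfrak m$ and contains the given abelian subspace. So (1.1) and (1.2) hold.

The subalgebra $\mathfrak m$ is $\theta$-stable, hence reductive. Thus $\mathfrak m=\mathfrak t\oplus\mathfrak c\oplus[\mathfrak m,\mathfrak m]$, where $\mathfrak c=\mathfrak k\cap\operatorname{cent}\mathfrak m$. Both linear forms in the proof of Lemma 1.1 vanish on $\mathfrak c$, the first by skew-symmetry and the second because $(\mathfrak p,\mathfrak k)=0$. So Lemma 1.1 holds, and the rest of §1.2 proves irreducibility without change. QED
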